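\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Richelot isogenies of threefolds and isogeny graphs\\ of indecomposable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study chains of isogenies of principally polarized abelian varieties that avoid polarized products, using the special vertices of the symplectic building and the involutions that fix them. In characteristic distinct from two, we show that every chain of $n$ Richelot isogenies between Jacobians of genus three can be replaced by a chain of at most $9n$ Richelot isogenies through Jacobians only. Hence the Richelot graph of superspecial curves of genus three is connected for every odd prime, and these graphs are expanders. For an arbitrary prime $\ell$ we prove that the $(\ell,\dots,\ell)$-isogeny graph of indecomposable superspecial abelian varieties is connected in all dimensions $g\geq 160\ell^2$.
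\end{abstract}

\section{Introduction}

The superspecial principally polarized abelian varieties of dimension $g$ in characteristic $p$, joined by their $(\ell,\dots,\ell)$-isogenies, form a finite graph $\G_g(\ell,p)$. It is connected by \cite{JZ}, and for $g\geq2$ it has a spectral gap independent of $p$ by \cite{ATY}. In applications one usually wants to stay away from those vertices that are polarized products. Formulae that pass from one curve to another, such as the ones for genus three in \cite{LR}, are not available at a product. Walks that reach a product require separate treatment in the hash functions of \cite{CDS} and \cite{Radical}, and the algorithm of \cite{CS} for finding isogenies works by searching for a product.

It is therefore natural to ask whether the graph stays connected when the products are deleted. For $g=\ell=2$ this was conjectured by Castryck, Decru and Smith \cite{CDS}; see also \cite{FS}. The strong approximation theorem, on which the connectedness of the whole graph rests, gives no control over the vertices that a path visits. Moreover, a variety with many automorphisms can have many neighbours that are products (Example~\ref{fermat}). For Jacobians of genus two and three these neighbours have been described in \cite{KT} and \cite{Katsura}, but we know of no connectedness result for the remaining graph in any dimension $g\geq3$.

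\bigskip
The purpose of this article is to answer the question for Richelot isogenies, i.e., for $\ell=2$, in dimension three, and for every $\ell$ in all large dimensions. Indecomposable threefolds are precisely the Jacobians of curves of genus three. Our first result holds for all of them, superspecial or not. (See Section~\ref{basics} for definitions.)

\bigskip\noindent{\bf Theorem \ref{factor}.}
{\em Let $k$ be an algebraically closed field of characteristic distinct from two, let $J$, $J'$ be Jacobians of curves of genus three over $k$, and let $f:J\to J'$ be a composite of $n$ Richelot isogenies. Then, for some $m\in\Z$, the isogeny $2^mf$ is the composite of a chain of at most $9n$ Richelot isogenies all of whose terms are Jacobians.}

\bigskip
Together with the known properties of the whole graph this yields the following.

\bigskip\noindent{\bf Theorem \ref{genusthree}.}
{\em For every odd prime $p$ the subgraph of $\G_3(2,p)$ induced on the Jacobians is connected and not bipartite. There is an absolute constant $c>0$ such that each set $S$ of at most half of its vertices is joined to the remaining Jacobians by at least $c|S|$ edges. In particular, its diameter is $O(\log p)$.}

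\bigskip
Sections \ref{sec:jac}--\ref{sec:bypass} contain the proof of Theorem~\ref{factor}. We lift a chain of isogenies to the affine building of the symplectic group and reroute it around each product inside small residues. Rerouting of this kind is a standard tool for subsets of buildings; cf.\ \cite{DM}, \cite[Section~5]{GHM}. What makes it possible here is Proposition~\ref{key}: if all Richelot isogenies whose kernel contains a given point led to products, then the symmetric group $S_6$ would be involved in the automorphism group of a curve of genus three.

In large dimension a count replaces this local analysis (Section~\ref{sec:count}).

\bigskip\noindent{\bf Theorem \ref{large}.}
{\em Let $\ell\neq p$ be primes and let $g\geq160\ell^2$. Then the subgraph of $\G_g(\ell,p)$ induced on the indecomposable varieties is connected. Its conductance is at least $1/(2500(g+2))$.}

\bigskip
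These results do not settle the question for all pairs $(g,\ell)$. We do not treat surfaces, threefolds with $\ell$ odd, or the range $4\leq g<160\ell^2$. Also, consecutive isogenies in our chains need not be good extensions in the sense of \cite{CDS}.

\section{Basics}\label{basics}

Throughout, $k$ is an algebraically closed field and $\ell$ is a prime distinct from its characteristic. Abelian varieties are defined over $k$ and carry a principal polarization, which isomorphisms and automorphisms are required to preserve.

\subsubsection*{Projectors}

We use the following facts from \cite[Sections 19--21]{Mumford}. Let $A$ be an abelian variety of dimension $g$, let $V=T_\ell A\otimes\Q$ with its Weil pairing $\langle\cdot,\cdot\rangle$, and let $\Tr$ be the trace on $V$. The Rosati involution $\dagger$ of $\End(A)\otimes\Q$ is the adjoint for this pairing. The trace is integral on $\End(A)$, and $\Tr(ff^\dagger)>0$ for $f\neq0$. The $\dagger$-symmetric elements form a space of dimension at most $g(2g-1)$. The group $\Aut(A)$ is finite, and it acts faithfully on $A[n]$ if $n\geq3$ is invertible in $k$.

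A \Defn{projector} is an element $e\neq0,1$ of $\End(A)\otimes\Q$ with $e=e^2=e^\dagger$. Its \Defn{dimension} is the integer $d$ with $\Tr(e)=2d$. The variety $A$ is \Defn{decomposable}, or a \Defn{product}, if it is a polarized product of two non-zero varieties. This is the case if and only if $\End(A)$ contains a projector. By \cite{OU} an indecomposable threefold is the Jacobian of a smooth curve of genus three, and conversely.

\begin{lemma}\label{mod2}
Let the characteristic of $k$ be distinct from two.
\begin{enumerate}
\item If $A$ is indecomposable, then the kernel of the action of $\Aut(A)$ on $A[2]$ is $\{\pm1\}$.
\item The projectors in $\End(A)$ commute. Hence $A$ has a unique decomposition into indecomposable factors, and $\Aut(A)$ permutes these factors.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha\in\Aut(A)$ is trivial on $A[2]$, then $\alpha^2$ is trivial on $A[4]$, so that $\alpha^2=1$ and $\alpha^\dagger=\alpha$. Unless $\alpha=\pm1$, the endomorphism $(1+\alpha)/2$ is a projector. This proves the first claim. If $e,e'\in\End(A)$ are projectors, then $2e-1$ and $2e'-1$ are involutions in $\Aut(A)$ that are trivial on $A[2]$. Their product therefore has square one, so they commute.
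\end{proof}

\subsubsection*{Lattices}

For a $\Z_\ell$-lattice $L\subset V$ let $L^\vee=\{y\in V\mid\langle y,L\rangle\subseteq\Z_\ell\}$. The lattice has \Defn{level} $m$, if $L^\vee=\ell^{-m}L$. In that case $\ell^{-m}\langle\cdot,\cdot\rangle$ makes $\bar L:=L/\ell L$ a symplectic space over $\F_\ell$. Moreover, $L$ is the Tate module of a principally polarized variety $A_L$ with a quasi-isogeny to $A$ of $\ell$-power degree, and
\[
\End(A_L)=\{f\in\End(A)[1/\ell]\mid fL\subseteq L\}.
\]
The Rosati involution does not depend on $L$, and homothetic lattices give isomorphic varieties.

For a Lagrangian subspace $\Lambda\subset\bar L$ let $L_\Lambda$ be its preimage in $L$. The $L_\Lambda$ are exactly the lattices of level $m+1$ between $\ell L$ and $L$. There are
\[
N(g)=\prod_{i=1}^g(\ell^i+1)
\]
of them. Identifying $\bar L$ with $A_L[\ell]$ we have $A_{L_\Lambda}\cong A_L/\Lambda$. The quotient map $A_L\to A_L/\Lambda$ is an \Defn{$(\ell,\dots,\ell)$-isogeny} or, for $\ell=2$, a \Defn{Richelot isogeny}.

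Let $\B$ be the graph whose vertices are the homothety classes $[L]$ of lattices that have a level, and in which $[L]$ is adjacent to the $[L_\Lambda]$. This is the graph of special vertices of the affine building of $\mathrm{Sp}(V)$. It is bipartite, by the parity of the level. We call $[L]$ a product or a Jacobian, if $A_L$ is one.

\begin{remark}\label{chains}
Paths in $\B$ that start at $[T_\ell A]$ correspond to chains of $(\ell,\dots,\ell)$-isogenies that start at $A$. Two paths with the same end point give the same composite, up to a power of $\ell$ and an isomorphism of the targets.
\end{remark}

\subsubsection*{The superspecial graph}

Let $k=\overline{\F}_p$. The vertex set $X$ of $\G_g(\ell,p)$ consists of the isomorphism classes of superspecial varieties of dimension $g$. Each Lagrangian $\Lambda\subset A[\ell]$ gives an edge from $A$ to $A/\Lambda$. Choosing $\Lambda$ uniformly at random defines a Markov chain $P$. Because of dual isogenies it is reversible for the probability measure $\pi$ with $\pi(A)$ proportional to $|\Aut(A)|^{-1}$. For $S,S'\subseteq X$ put
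\[
Q(S,S')=\sum_{x\in S,\ y\in S'}\pi(x)P(x,y).
\]
The \Defn{conductance} of the subgraph induced on $Y\subseteq X$ is the minimum of $Q(S,Y\setminus S)/\pi(S)$ over the non-empty subsets $S\subset Y$ with $\pi(S)\leq\pi(Y)/2$.

\begin{theorem}[\cite{JZ}, {\cite[Theorem 1.1]{ATY}}]\label{known}
Let $g\geq2$. The graph $\G_g(\ell,p)$ is connected and not bipartite. Every non-zero eigenvalue of $1-P$ is at least
\[
\frac1{4(g+2)}\left(\frac{\ell-1}{2(\ell-1)+3\sqrt{2\ell(\ell+1)}}\right)^2 .
\]
\end{theorem}

This bound is at least $\gamma_g:=1/(616(g+2))$. Applying it to the characteristic function of $S\subseteq X$ gives
\begin{equation}\label{cheeger}
Q(S,X\setminus S)\geq\gamma_g\,\pi(S)\,\pi(X\setminus S).
\end{equation}

\section{Neighbours of Jacobians}\label{sec:jac}

In this section and the next two we have $\ell=2$ and $g=3$.

If $P$ is a two-dimensional totally isotropic subspace of a symplectic space over $\F_2$, with basis $u,v$, then
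\[
t_P:y\mapsto y+\langle y,u\rangle v+\langle y,v\rangle u
\]
is a symplectic involution that depends only on $P$. We call such a subspace an \Defn{isotropic plane}. A Richelot isogeny to a product comes from an involution of its source, as observed in \cite{KT} and \cite{Katsura}. We need this in the following form.

\begin{lemma}\label{involution}
Let $[L]$ be a vertex such that $[L_\Lambda]$ is a product. Then $\End(A_{L_\Lambda})$ contains a projector $e$ of dimension one. The element $\iota=2e-1$ is an involution in $\Aut(A_L)$ of trace $-2$, and one of the following holds:
\begin{enumerate}
\item $e\in\End(A_L)$;
\item $\iota$ acts on $\bar L$ as $t_P$ for an isotropic plane $P\subset\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
A decomposable threefold has a factor of dimension one, which gives $e$. From $2L\subseteq L_\Lambda$ we get $2eL\subseteq L_\Lambda\subseteq L$. Hence $\iota\in\End(A_L)$, and $\iota\iota^\dagger=\iota^2=1$. Let $\bar\iota$ be the map induced on $\bar L$. The subspace $P:=\im(1+\bar\iota)$ is contained in $\Lambda$ and has dimension at most two. If $P=0$, then $eL\subseteq L$.

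Suppose $P\neq0$. For all $y\in L$ we have $\langle\iota y,y\rangle=\langle y,\iota y\rangle=-\langle\iota y,y\rangle$, so that
\begin{equation}\label{alt}
\langle\iota y,y\rangle=0.
\end{equation}
Thus $(y,z)\mapsto\langle(1+\bar\iota)y,z\rangle$ is a non-zero alternating form of rank at most two. Its rank is therefore two and its radical is $P^\perp$. There is only one such form over $\F_2$, whence $\bar\iota=t_P$.
\end{proof}

Note that \eqref{alt} holds for every symplectic transformation of $L$ whose square is one. The next lemma is classical.

\begin{lemma}\label{five}
The Jacobian of a curve $C$ of genus three has no automorphism of order five.
\end{lemma}
\begin{proof}
By Torelli's theorem \cite[Theorem 12.1]{Milne} such an automorphism would come from an automorphism of $C$ of order five. If $h$ is the genus of the quotient curve and $R$ is the degree of the different, then $4=5(2h-2)+R$. A tamely ramified point contributes $4$ to $R$, and a wildly ramified point contributes a multiple of $4$ that is at least $8$. This excludes $h=0$ and $h\geq2$.

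For $h=1$ there is a single ramified point, and it is tame. The cover is then given by the fifth root of a function whose order is divisible by five at all points but one. This is impossible, since a principal divisor has degree zero.
\end{proof}

\begin{prop}\label{key}
Let $[L]$ be a Jacobian and let $0\neq x\in\bar L$. Then there is a Lagrangian $\Lambda\ni x$ such that $[L_\Lambda]$ is a Jacobian.
\end{prop}
\begin{proof}
Let $G=\Aut(A_L)$. Let $\mathcal P$ be the set of isotropic planes $P\subset\bar L$ such that $t_P$ is induced by an involution $\iota_P\in G$ of trace $-2$. By Lemma~\ref{involution}, if $[L_\Lambda]$ is a product, then $\Lambda$ contains a member of $\mathcal P$.

We first consider the members of $\mathcal P$ that contain $x$. Let $P$ and $P'$ be two of them, with bases $x,u$ and $x,v$. A direct computation gives
\[
t_Pt_{P'}(y)=y+\langle y,x\rangle(u+v)+\langle y,u+v\rangle x+\langle y,x\rangle\langle u,v\rangle x .
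\]
This is symmetric in $u$ and $v$, so $t_P$ and $t_{P'}$ commute. By Lemma~\ref{mod2} we have $\iota_P\iota_{P'}\iota_P^{-1}=\pm\iota_{P'}$, and the sign is positive because the trace is not zero. Hence $(\iota_P\iota_{P'})^2=1$, and \eqref{alt} yields
\[
0=\langle t_Pt_{P'}(y),y\rangle=\langle y,x\rangle\langle u,v\rangle\qquad\text{for all }y\in\bar L.
\]
Thus $\langle u,v\rangle=0$. Consequently, in the four-dimensional symplectic space $W=x^\perp/\F_2x$, the images of all members of $\mathcal P$ through $x$ lie in one Lagrangian $M_0$.

Suppose now that $[L_\Lambda]$ is a product for every $\Lambda\ni x$. Let $M$ be a Lagrangian of $W$ with $M\cap M_0=0$. Its preimage in $\bar L$ contains some $P\in\mathcal P$, and $x\notin P$ by the choice of $M_0$. Hence $t_P$ fixes $x$ and induces $t_M$ on $W$. The group that the stabilizer of $x$ in $G$ induces on $W$ therefore contains $t_M$ for each such $M$.

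Identify $W$ with the space of even subsets of $\{1,\dots,6\}$ modulo complementation, so that $\mathrm{Sp}(W)=S_6$. The Lagrangians correspond to the partitions into three pairs, and $t_M$ is the product of the three corresponding transpositions. Moreover, $M\cap M_0=0$ if and only if $t_Mt_{M_0}$ has order three. An outer automorphism of $S_6$ that sends $t_{M_0}$ to $(1\,2)$ thus sends our elements $t_M$ to the eight transpositions $(i\,j)$ with $i\in\{1,2\}$ and $j\in\{3,4,5,6\}$. These generate $S_6$. So five divides $|G|$, contrary to Lemma~\ref{five}.
\end{proof}

\section{Neighbours of products}\label{sec:prod}

If $[L]$ is a product, then $A_L$ has one or three elliptic factors. Their groups of $2$-torsion points form a set $\mathcal E$ of mutually orthogonal hyperbolic planes in $\bar L$.

\begin{defn}
A Lagrangian $\Lambda\subset\bar L$ is \Defn{linked} with respect to $\mathcal E$, if $\Lambda\cap E=0$ for all $E\in\mathcal E$. Two Lagrangians are \Defn{collinear}, if their intersection has dimension two.
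\end{defn}

Linked Lagrangians are the kernels used for gluing curves in \cite{HLP} and \cite{HSS}.

\begin{prop}\label{linked}
Let $[L]$ be a product. Then $[L_\Lambda]$ is a Jacobian if and only if $\Lambda$ is linked.
\end{prop}
\begin{proof}
If $\Lambda\cap E\neq0$ for some $E\in\mathcal E$, then $\Lambda=(\Lambda\cap E)\oplus(\Lambda\cap E^\perp)$. The projector onto the corresponding elliptic factor then preserves $L_\Lambda$, so $[L_\Lambda]$ is a product.

Conversely, let $[L_\Lambda]$ be a product and let $e$ and $\iota$ be as in Lemma~\ref{involution}. If $e\in\End(A_L)$, then by Lemma~\ref{mod2} it is the projector onto an elliptic factor of $A_L$. Since it preserves $\Lambda$, the Lagrangian $\Lambda$ splits along the corresponding $E\in\mathcal E$ and is not linked.

Otherwise $\iota$ induces $t_P$ with $P\subset\Lambda$. The number of elliptic factors is odd, so $\iota$ preserves one of them and acts on it as $\pm1$. Hence $t_P$ is trivial on some $E\in\mathcal E$, which means that $P\subset E^\perp$. Then $P\subset\Lambda\subset P^\perp=P\oplus E$, and again $\Lambda\cap E\neq0$.
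\end{proof}

\begin{lemma}\label{finite}
Let $\mathcal E$ be a set of one or three mutually orthogonal hyperbolic planes in a six-dimensional symplectic space over $\F_2$.
\begin{enumerate}
\item\label{finite1} Every Lagrangian that is not linked is collinear with a linked one.
\item\label{finite2} Any two linked Lagrangians are joined by a sequence of at most four collinearities between linked Lagrangians.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that $\mathcal E=\{E_1,E_2,E_3\}$. If $a_i,b_i$ is a basis of $E_i$ for $i=1,2,3$, then
\[
\Lambda(a;b):=\mathrm{span}\{a_1+a_2,\ a_2+a_3,\ b_1+b_2+b_3\}
\]
is a linked Lagrangian. Every linked $\Lambda$ has this form. Indeed, each $\Lambda\cap E_i^\perp$ is spanned by one vector with two non-zero components. As these three vectors are orthogonal, they are $a_1+a_2$, $a_2+a_3$, $a_1+a_3$ for suitable $0\neq a_i\in E_i$. Any further vector of $\Lambda$ is orthogonal to them and does not lie in the span of the $a_i$, so it has the form $b_1+b_2+b_3$.

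(\ref{finite1}) We may assume that $\Lambda$ contains $0\neq a_1\in E_1$. In suitable bases $\Lambda$ is then spanned by $a_1,a_2,a_3$ or by $a_1,\ a_2+a_3,\ b_2+b_3$. In the first case it is collinear with $\Lambda(a;b)$. In the second case it is collinear with $\Lambda(b_1,a_2,a_3;\,a_1,b_2,b_3)$.

(\ref{finite2}) Consider $\Lambda(a;b)$ and let $a_i'\in E_i\setminus\{0,a_i\}$. Adding $a_i+a_j$, $j\neq i$, to $b_1+b_2+b_3$ if necessary, we may assume $b_i\neq a_i'$. Replacing $a_i$ by $a_i'$ then gives a linked Lagrangian that is collinear with $\Lambda(a;b)$. Thus any triple $a$ can be reached in at most three steps. Two linked Lagrangians with the same $a$ are equal or collinear.

Now let $\mathcal E=\{E_1\}$. For (\ref{finite1}) choose any orthogonal splitting $E_1^\perp=E_2\oplus E_3$ into hyperbolic planes and apply the first case. For (\ref{finite2}) let $\Lambda$, $\Lambda'$ be linked. They meet $E_1^\perp$ in lines, spanned by $f$ and $f'$, say. The space $E_1^\perp$ has ten splittings, and a non-zero vector lies in $E_2\cup E_3$ for exactly four of them. So there is a splitting with $f,f'\notin E_2\cup E_3$. Both Lagrangians are then linked with respect to $\{E_1,E_2,E_3\}$, and the first case applies.
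\end{proof}

\section{Bypassing products}\label{sec:bypass}

Let $\B^J$ be the subgraph of $\B$ induced on the Jacobians, and let $d^J$ be its path metric, with value $\infty$ between different components.

\begin{lemma}\label{common}
Let $\Lambda_1,\Lambda_2\subset\bar L$ be collinear. If $[L_{\Lambda_1}]$ is a Jacobian, then some Jacobian is adjacent to both $[L_{\Lambda_1}]$ and $[L_{\Lambda_2}]$.
\end{lemma}
\begin{proof}
Write $L_i=L_{\Lambda_i}$, and rescale the form so that $L$ has level zero. Then $L_1$ and $L_2$ have level one, and $L_1$ has index two in $L_1+L_2$. So $2(L_1+L_2)/2L_1$ is spanned by one non-zero vector $x\in\bar L_1$. By Proposition~\ref{key} there is a lattice $L'$ of level two with
\[
2(L_1+L_2)\subseteq L'\subseteq L_1
\]
such that $[L']$ is a Jacobian. Taking duals in $2L_2\subseteq L'$ gives $\frac14L'\subseteq\frac14L_2$. Hence $2L_2\subseteq L'\subseteq L_2$, and $[L']$ is adjacent to $[L_2]$ as well.
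\end{proof}

For a vertex $v$ of $\B$ put $J(v)=\{v\}$, if $v$ is a Jacobian. Otherwise let $J(v)$ be the set of Jacobians adjacent to $v$. By Proposition~\ref{linked} this set is never empty.

\begin{prop}\label{bypass}
Let $v$, $v'$ be adjacent vertices of $\B$.
\begin{enumerate}
\item\label{bypass1} Any $w,w'\in J(v)$ satisfy $d^J(w,w')\leq8$.
\item\label{bypass2} There are $w\in J(v)$ and $w'\in J(v')$ with $d^J(w,w')\leq1$.
\end{enumerate}
\end{prop}
\begin{proof}
(\ref{bypass1}) We may assume that $v$ is a product. By Proposition~\ref{linked} the elements of $J(v)$ correspond to the linked Lagrangians. Lemma~\ref{common} turns each collinearity in Lemma~\ref{finite}(\ref{finite2}) into a path of length two in $\B^J$.

(\ref{bypass2}) This is clear unless $v=[L]$ and $v'=[L_\Lambda]$ are both products. In that case $\Lambda$ is not linked, so by Lemma~\ref{finite}(\ref{finite1}) it is collinear with a linked $\Lambda_1$. Put $w=[L_{\Lambda_1}]\in J(v)$. Lemma~\ref{common} provides a Jacobian $w'$ adjacent to $w$ and to $v'$.
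\end{proof}

\begin{theorem}\label{building}
Two Jacobians that are joined by a path of length $n$ in $\B$ are joined by a path of length at most $9n$ in $\B^J$.
\end{theorem}
\begin{proof}
Let $v_0,\dots,v_n$ be the path. Starting from $J(v_0)=\{v_0\}$, we pass from $J(v_i)$ to $J(v_{i+1})$ by Proposition~\ref{bypass}(\ref{bypass2}) and cross each $J(v_i)$ by Proposition~\ref{bypass}(\ref{bypass1}). We arrive at $J(v_n)=\{v_n\}$ after at most $9n$ steps.
\end{proof}

\section{Counting projectors}\label{sec:count}

Now $\ell$ and $g$ are arbitrary. Let $A$ be an abelian variety of dimension $g$ and let $L=T_\ell A$. The first lemma is an instance of the polynomial method for sets with few distances \cite{DGS}.

\begin{lemma}\label{few}
There are at most $(2g^2)^{2d\ell^2}$ projectors $e$ of dimension $d$ with $\ell e\in\End(A)$.
\end{lemma}
\begin{proof}
Put $s=2d\ell^2$ and let $e\neq e'$ be two such projectors. The number $\ell^2\Tr(ee')$ is an integer. It is non-negative, since $\Tr(ee')=\Tr\big((ee')(ee')^\dagger\big)$. It is less than $s$, since $0<\Tr\big((e-e')^2\big)=4d-2\Tr(ee')$. Therefore the polynomial function
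\[
F_e(y)=\prod_{i=0}^{s-1}\big(\ell^2\Tr(ey)-i\big)
\]
on the space of symmetric elements vanishes at $e'$, but not at $e$. It follows that the $F_e$ are linearly independent. They have degree at most $s$ in $n\leq g(2g-1)$ variables, so there are at most $\binom{n+s}{s}\leq(n+1)^s\leq(2g^2)^s$ of them.
\end{proof}

\begin{lemma}\label{stable}
A projector $e$ of dimension $d$ preserves at most $3\ell^{-d(g-d)}N(g)$ of the lattices $L_\Lambda$.
\end{lemma}
\begin{proof}
Let $L_+=L\cap eV$. Since $L$ is self-dual, the dual of $L_+$ in $eV$ is $eL$. If $e$ preserves $L_\Lambda$, then $eL_\Lambda$ is a lattice of level one in $eV$, and
\[
\ell\,eL\subseteq eL_\Lambda\subseteq L_+ .
\]
The pairing induces a non-degenerate alternating form on the $\F_\ell$-space $L_+/\ell\,eL$, whose dimension is at most $2d$, and $eL_\Lambda/\ell\,eL$ is a Lagrangian of it. So there are at most $N(d)$ possibilities for $eL_\Lambda$. Likewise there are at most $N(g-d)$ possibilities for $(1-e)L_\Lambda$, and these two lattices determine $L_\Lambda$. Finally,
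\[
\frac{N(d)N(g-d)}{N(g)}=\prod_{i=1}^d\frac{\ell^i+1}{\ell^{g-d+i}+1}
\leq\ell^{-d(g-d)}\prod_{i\geq1}(1+\ell^{-i})\leq3\ell^{-d(g-d)}.\qedhere
\]
\end{proof}

\begin{prop}\label{rare}
Let $g\geq160\ell^2$. Then the proportion of Lagrangians $\Lambda\subset A[\ell]$ for which $A/\Lambda$ is a product is at most $4\ell^{-g/4}$.
\end{prop}
\begin{proof}
If $[L_\Lambda]$ is a product, then $\End(A_{L_\Lambda})$ contains a projector $e$ of dimension $d\leq g/2$. As $\ell eL\subseteq eL_\Lambda\subseteq L$, we have $\ell e\in\End(A)$. By Lemmas~\ref{few} and~\ref{stable} the proportion in question is at most
\[
3\sum_{d\geq1}\big((2g^2)^{2\ell^2}\ell^{-g/2}\big)^d .
\]
Write $g=t\ell^2$. For $t\geq160$ we have $8\log_\ell(2g^2)\leq8(5+2\log_2t)\leq t$, that is, $(2g^2)^{2\ell^2}\leq\ell^{g/4}$. Hence the sum is at most $3\sum_{d\geq1}\ell^{-dg/4}\leq4\ell^{-g/4}$.
\end{proof}

\section{Applications}

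\subsection{Factoring isogenies through Jacobians}

\begin{theorem}\label{factor}
Let $k$ be an algebraically closed field of characteristic distinct from two, let $J$, $J'$ be Jacobians of curves of genus three over $k$, and let $f:J\to J'$ be a composite of $n$ Richelot isogenies. Then, for some $m\in\Z$, the isogeny $2^mf$ is the composite of a chain of at most $9n$ Richelot isogenies all of whose terms are Jacobians.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{building}, for $A=J$, with Remark~\ref{chains}.
\end{proof}

\subsection{Superspecial curves of genus three}

\begin{theorem}\label{genusthree}
For every odd prime $p$ the subgraph of $\G_3(2,p)$ induced on the Jacobians is connected and not bipartite. There is an absolute constant $c>0$ such that each set $S$ of at most half of its vertices is joined to the remaining Jacobians by at least $c|S|$ edges. In particular, its diameter is $O(\log p)$.
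\end{theorem}
\begin{proof}
Let $Y\subseteq X$ be the set of Jacobians. It is non-empty by \cite{Oort}, or by Proposition~\ref{linked}. Connectedness follows from Theorems~\ref{known} and~\ref{factor}. By Theorem~\ref{known} there is a closed walk of odd length at a Jacobian. Lift it to $\B$ and apply Theorem~\ref{building}. Since $\B$ is bipartite, the new path has odd length too, and it projects to a closed walk in $Y$.

For the expansion we disregard loops and multiplicities, so that all degrees are at most $135$. Automorphism groups have order at most $a:=|\mathrm{GL}_6(\Z/4\Z)|$. Hence, by \eqref{cheeger}, every $T\subseteq X$ is joined to its complement by at least
\[
(\gamma_3/a)\min\{|T|,|X\setminus T|\}
\]
edges. Define $\varphi:X\to Y$ to be the identity on $Y$ and to send each product to an adjacent Jacobian. By Proposition~\ref{bypass} the images of two adjacent vertices are joined within $Y$ by a path of length at most $8+1+8=17$.

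Let $S\subset Y$ with $|S|\leq|Y|/2$, and put $T=\varphi^{-1}(S)$. Both $T$ and its complement have at least $|S|$ elements, so at least $(\gamma_3/a)|S|$ edges join them. For each of these edges the corresponding path in $Y$ contains an edge from $S$ to $Y\setminus S$, at distance at most $18$ from the edge we started with. As the degrees are bounded, each edge from $S$ to $Y\setminus S$ is obtained a bounded number of times. This gives $c$.

It follows that the diameter is $O(\log|Y|)$. The mass formula \cite{Ekedahl} and the bound on automorphism groups give $|Y|\leq|X|=O(p^6)$.
\end{proof}

\begin{example}\label{fermat}
For $p=3$ the graph has two vertices \cite{Hashimoto}. One is $E^3$, with $6\cdot12^3=10368$ automorphisms. The other is the Jacobian of the Fermat quartic, with $2\cdot6048=12096$ automorphisms. The proof of Lemma~\ref{finite} shows that $E^3$ has $54$ linked Lagrangians. By reversibility, $54\cdot12096/10368=63$ of the $135$ Richelot isogenies from the Jacobian lead to a product. So in dimension three a Jacobian can have almost half of its neighbours among the products.
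\end{example}

\subsection{Large dimensions}

\begin{theorem}\label{large}
Let $\ell\neq p$ be primes and let $g\geq160\ell^2$. Then the subgraph of $\G_g(\ell,p)$ induced on the indecomposable varieties is connected. Its conductance is at least $1/(2500(g+2))$.
\end{theorem}
\begin{proof}
Let $Y\subseteq X$ be the set of indecomposable varieties, which is non-empty by Proposition~\ref{rare}. Let $\emptyset\neq S\subset Y$ with $\pi(S)\leq\pi(Y)/2$. By \eqref{cheeger} and Proposition~\ref{rare},
\[
Q(S,Y\setminus S)=Q(S,X\setminus S)-Q(S,X\setminus Y)\geq\Big(\frac{\gamma_g}2-4\ell^{-g/4}\Big)\pi(S).
\]
Since $g\geq640$, we have $4\ell^{-g/4}\leq\gamma_g/4$. The conductance is therefore at least $\gamma_g/4\geq1/(2500(g+2))$. If the subgraph were disconnected, then a component of least measure would be such a set $S$ with $Q(S,Y\setminus S)=0$.
\end{proof}

\end{document}
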